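\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\mL}{\mathscr{L}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\mN}{\mathscr{N}}
\newcommand{\mO}{\mathscr{O}}
\newcommand{\Mg}{\overline{\mathcal{M}}_g}
\newcommand{\rr}{\rho_{g,k}}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator\sy{Sym}
\DeclareMathOperator\Hom{Hom}

\begin{document}
\title[A Short Proof of Zhang's Theorem]{A Short Proof of Zhang's Theorem on the Bertram-Feinberg-Mukai Conjecture}
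\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we give a short proof, in a larger range, of Zhang's theorem that the rank two Brill-Noether locus with canonical determinant on a general curve has a component of the expected dimension. The bundles are extensions of a line bundle by its Serre dual. Their Petri maps are controlled by one explicit configuration of rational normal curves, and no limit linear series are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The basic problem of Brill-Noether theory is to decide how many sections a bundle of given type can have on a general curve, and in how large a family such bundles move. For line bundles the answer is classical (see \cite{ACGH}). In higher rank, the most studied case is that of stable rank two bundles with canonical determinant. On a curve $C$ of genus $g$, those with at least $k$ independent sections form a locus $B^k(C)$ of expected dimension $\rr=3g-3-\binom{k+1}{2}$. Bertram and Feinberg (\cite{BF}) and Mukai (\cite{Muk}) predicted that, for $C$ general and $\rr\ge0$, this locus is non-empty of dimension $\rr$.

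With $k_1=\lfloor k/2\rfloor$, the conjecture concerns genera from about $\frac23k_1^2$ on. Teixidor i Bigas (\cite{T1}) obtained existence from about $k_1^2$ on, by degenerating to a chain of elliptic curves. Lange, Newstead and Park (\cite{LNP}) reached the same leading coefficient by a cohomological method. Zhang lowered the coefficient to $\frac{11}{12}$, through three inductive constructions of rank two limit linear series:

\begin{thm}[{\cite[Theorem 1.1]{Zha}}]\label{zhang}
Suppose that $\rr\ge0$ and that either
\begin{enumerate}
\item $k=2k_1+1\ge5$ and $g\ge k_1^2+k_1-\left\lfloor\frac{(k_1-2)^2+3}{12}\right\rfloor$; or
\item $k=2k_1\ge8$ and $g\ge k_1^2-\left\lfloor\frac{(k_1-4)^2}{12}\right\rfloor-1$.
\end{enumerate}
Then, for a general curve $C$ of genus $g$, the locus $B^k(C)$ has a component of dimension $\rr$.
\end{thm}

We deduce this from the following statement, whose bound is asymptotic to $\frac89k_1^2$:

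\begin{thm}\label{main}
Let $k=5$ or $k\ge7$, and let $g\ge\lceil k/3\rceil\lfloor 2k/3\rfloor$. Then, for a general curve $C$ of genus $g$, there is a point at which $B^k(C)$ is smooth of dimension $\rr$.
\end{thm}

The proof takes place almost entirely in rank one. We write $k=a+b$ with $b<a\le2b$ and $ab\le g$, take a line bundle $\mL$ with $h^0(\mL)=a$ and $h^1(\mL)=b$, and consider extensions of $\mL$ by $\omega_C\ot\mL^{-1}$ to which all sections of $\mL$ lift. When $b$ is as large as possible, a general such extension is stable. Its Petri map is injective as soon as three multiplication maps of line bundles are injective. We check these three maps together on a single nodal curve.

Several of the ideas are known. The extension construction goes back to \cite{BF} and \cite{Muk}, and the description of sub-line bundles by secant divisors to Lange and Narasimhan (\cite{LN}). The closest earlier work is that of Cotterill, Alonso Gonzalo and Zhang (\cite{CAZ}). They apply the same extensions to the existence problem and deduce stability from minimality of $\deg\mL$; this is the argument of Case 1 in section 6, and we claim no novelty for the non-emptiness it gives. Bajravani and Hitching (\cite[\S4]{BH}) reduce the Petri map of a symplectic bundle to multiplication maps of line bundles, much as we do in Lemma \ref{petri}.

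Given non-emptiness, the dimension could be obtained from Teixidor i Bigas's Petri theorem (\cite{T2}), but that is again proved with rank two limit linear series. Likewise, our Proposition \ref{rankone} is in substance a case of the Gieseker-Petri theorem (\cite{Gie}) together with the maximal rank theorem for quadrics (\cite{Bal}, \cite{JP}, \cite{LOTZ}, \cite{Lar}). We use none of these theorems. Our main contribution is a direct proof of Proposition \ref{rankone}. It borrows Sernesi's device (\cite{Ser}, see also \cite[\S4]{Lar}) of attaching $(r+2)$-secant rational normal curves in $\PP^r$, and it excludes quadrics by the elementary Lemma \ref{zigzag}. Apart from foundational material, we rely only on the two classical facts stated in section 2.

The paper is organized as follows. Section 3 constructs the configuration of rational normal curves, and section 4 uses it to produce the line bundle $\mL$. Section 5 studies the extensions. Both theorems are proved in section 6.

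\section{Notations and Convention}
\noindent\textbf{Notation 1} If $\mL$ is a line bundle on a nodal curve $X$ with dualizing sheaf $\omega_X$, we write $\mM=\omega_X\ot\mL^{-1}$. Thus $H^0(\mM)=H^1(\mL)^*$.

\medskip
\noindent\textbf{Notation 2} The \textit{Petri map} of a rank two bundle $\mE$ with canonical determinant is the multiplication map $\mu_{\mE}:\sy^2H^0(\mE)\to H^0(\sy^2\mE)$.

\medskip
\noindent\textbf{Notation 3} A \textit{frame} in $\PP^{a-1}$ is an ordered set of $a+1$ points, any $a$ of which span. Any $a+1$ distinct points of a rational normal curve form a frame. Any two frames are related by a unique projective transformation, which depends algebraically on them.

\medskip
\noindent\textbf{Convention} The base field $K$ is algebraically closed of characteristic zero. Curves are projective and connected. The space $\PP V$ parametrizes lines in $V$.

\medskip
The first fact we quote is the non-existence part of the classical Brill-Noether theorem.

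\begin{thm}[\cite{GH}]\label{BN}
Every line bundle $\mN$ on a general curve of genus $g$ satisfies $h^0(\mN)\,h^1(\mN)\le g$.
\end{thm}

The second is the local description of $B^k(C)$ which explains the number $\rr$.

\begin{prop}[{\cite{BF}, \cite[\S4]{Muk}}]\label{tangent}
Let $C$ be a smooth curve of genus $g\ge2$, and let $\mE\in B^k(C)$ have $h^0(\mE)=k$. Then $B^k(C)$ has dimension at least $\rr$ at $\mE$, and its tangent space there is the annihilator of the image of $\mu_{\mE}$ in the $(3g-3)$-dimensional space $H^0(\sy^2\mE)^*$. In particular, if $\mu_{\mE}$ is injective, then $B^k(C)$ is smooth of dimension $\rr$ at $\mE$.
\end{prop}

\section{Configurations of Rational Normal Curves}
In this section, we construct a union of rational normal curves which lies on no quadric. We first let all the curves pass through the same frame.

\begin{lem}\label{zigzag}
Suppose $2\le a\le2b+1$. There are $b+1$ rational normal curves in $\PP^{a-1}$ which pass through a common frame $\Gamma$ and whose union lies on no quadric.
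\end{lem}
\begin{proof}
Put $m=a+1$. Let $e_p$ be the standard basis vectors of $K^m$, with $p$ read modulo $m$, and let $V\subset K^m$ be the $a$-dimensional subspace on which the coordinates sum to zero. No quadric in $\PP V$ contains all the points $[e_q-e_p]$, because a quadratic form which vanishes on the basis $e_1-e_0,\dots,e_a-e_0$ and on its pairwise differences is zero. We shall obtain all these points as limits of points on $b+1$ rational normal curves.

The $m$ vectors $v_p=e_p-e_{p-1}$ span $V$, and their only relation is that their sum is zero. So they define a frame $\Gamma$. Let $w_1,\dots,w_m$ be these vectors in any order, and let $\sigma_1,\dots,\sigma_m\in K$ be distinct. Then
\begin{equation}\label{rnc}
x\longmapsto\Big[\sum_{i=1}^m\frac{w_i}{x-\sigma_i}\Big]
\end{equation}
parametrizes a rational normal curve through $\Gamma$. Indeed, since $\sum w_i=0$, clearing denominators gives a $V$-valued polynomial of degree at most $m-2=a-1$. Its value at $\sigma_i$ is a non-zero multiple of $w_i$, so its $a$ coefficients span $V$ and form a basis.

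Take $\sigma_i=\ep^{-2i}$, with $\ep\in K$ general. For $1\le j<m$, the point of \eqref{rnc} with $x=\ep^{-2j-1}$ is represented by
\begin{equation}\label{point}
\sum_{i=1}^m\frac{w_i}{1-\ep^{2(j-i)+1}}.
\end{equation}
As a rational function of $\ep$, this vector is regular at $\ep=0$, with value $w_1+\dots+w_j$.

We apply this to $b+1$ orderings. For $c=0,\dots,b$, let $w_1,\dots,w_m$ be the first $m$ terms of
$$v_{c+1},\ v_c,\ v_{c+2},\ v_{c-1},\ v_{c+3},\ v_{c-2},\ \dots$$
The partial sums telescope:
\begin{equation}\label{sums}
w_1+\dots+w_j=e_{c+\lceil j/2\rceil}-e_{c-\lfloor j/2\rfloor}.
\end{equation}
Every point $[e_q-e_p]$ occurs in \eqref{sums}. To see this, represent it by integers $p<q<p+m$. The substitution $(p,q)\mapsto(q,p+m)$ preserves both the point and these inequalities, and raises $p+q$ by $m$. Applying it or its inverse repeatedly, we may assume $0\le p+q\le m-1\le2b+1$. Now take $c=\lfloor(p+q)/2\rfloor$ and $j=q-p$.

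Thus, at $\ep=0$, no non-zero quadratic form vanishes on all the vectors \eqref{point} coming from our $b+1$ orderings. This is an open condition on $\ep$, so it holds for general $\ep$.
\end{proof}

\begin{rem}
If $e_q-e_p$ is drawn as a chord of an $m$-gon, the chords \eqref{sums} for fixed $c$ form a zigzag. Covering all chords by $\lceil m/2\rceil$ rotated zigzags is a classical construction in graph theory (see \cite{BK}). The passage to $\ep=0$ is suggested by Kapranov's identification of the limits of rational normal curves through a frame with stable $m$-pointed rational curves (\cite{Kap}).
\end{rem}

Next, we move the points of intersection apart.

\begin{cor}\label{config}
Suppose $1\le b<a\le2b+1$. There are rational normal curves $R_0,\dots,R_b\subset\PP^{a-1}$ and pairwise disjoint sets $\Gamma_i\subset R_0\cap R_i$ $(1\le i\le b)$ of $a+1$ points each, such that:
\begin{enumerate}
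\item no quadric contains $R_0\cup\dots\cup R_b$;
\item the rational functions $1/(\gamma_i\gamma_j)$, $1\le i<j\le b$, are linearly independent.
\end{enumerate}
Here all $\Gamma_i$ lie in an affine line $\mathbb{A}^1\subset R_0$, and $\gamma_i$ is the monic polynomial of degree $a+1$ on $\mathbb{A}^1$ vanishing on $\Gamma_i$.
\end{cor}
\begin{proof}
Let $R_0,R_1',\dots,R_b'$ and $\Gamma$ be as in Lemma \ref{zigzag}, and choose $\mathbb{A}^1\subset R_0$ containing $\Gamma$. The $b$-tuples $(\Gamma_1,\dots,\Gamma_b)$ of frames contained in $\mathbb{A}^1$ form an irreducible variety. Given such a tuple, let $R_i$ be the image of $R_i'$ under the projective transformation taking $\Gamma$ to $\Gamma_i$. Conditions (1) and (2) and disjointness are all open, and (1) holds at $(\Gamma,\dots,\Gamma)$. It therefore suffices to find one disjoint tuple satisfying (2).

We choose the $\Gamma_j$ in turn. The functions $1/\gamma_1,\dots,1/\gamma_{j-1}$ have disjoint sets of poles, so they are linearly independent. Since $j-1\le a+1$, we can choose $\Gamma_j$, disjoint from the earlier sets, so that no non-trivial combination of these functions vanishes on $\Gamma_j$. Suppose now that $\sum_{i<j}c_{ij}/(\gamma_i\gamma_j)=0$ is a non-trivial relation, and fix the largest $j$ for which some $c_{ij}\ne0$. Then $\gamma_j^{-1}\sum_{i<j}c_{ij}/\gamma_i$ has no pole on $\Gamma_j$. So $\sum_{i<j}c_{ij}/\gamma_i$ vanishes on $\Gamma_j$, a contradiction.
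\end{proof}

\section{Line Bundles with Injective Multiplication Maps}
We now isolate the property of line bundles that the rank two construction requires.

\begin{defn}
A line bundle $\mL$ on a nodal curve $X$ is \textbf{$(a,b)$-good} if $h^0(\mL)=a$, $h^0(\mM)=b$, and the three multiplication maps
$$\sy^2H^0(\mL)\to H^0(\mL^2),\qquad H^0(\mL)\ot H^0(\mM)\to H^0(\omega_X),\qquad \sy^2H^0(\mM)\to H^0(\mM^2)$$
are injective.
\end{defn}

\begin{prop}\label{rankone}
If $1\le b<a\le2b+1$ and $g\ge ab$, then a general curve of genus $g$ carries an $(a,b)$-good line bundle.
\end{prop}

This is the combination of the next two lemmas.

\begin{lem}\label{nodal}
For $a,b,g$ as in Proposition \ref{rankone}, some stable curve of genus $g$ carries an $(a,b)$-good line bundle.
\end{lem}
\begin{proof}
Take disjoint copies of the curves $R_0,\dots,R_b$ of Corollary \ref{config}, and glue $R_i$ to $R_0$ along $\Gamma_i$ for $i=1,\dots,b$. The result is a stable curve of genus $b(a+1)-b=ab$ with a map to $\PP^{a-1}$. Let $\mL$ be the pull-back of $\mO(1)$. If $g>ab$, attach also a smooth curve $Y$ of genus $g-ab$ at one further point $y\in R_0$. Extend $\mL$ over $Y$ so that $\mL|_Y(-y)$ is a non-effective line bundle of degree $g-ab-1$, and hence has no cohomology. If $g=ab$, ignore $Y$ below. Call the resulting stable curve $X$.

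Restriction to $R_0$ gives an exact sequence
$$0\to\mL|_Y(-y)\oplus\bigoplus_{i=1}^b\mL|_{R_i}(-\Gamma_i)\to\mL\to\mL|_{R_0}\to0.$$
Each $\mL|_{R_i}(-\Gamma_i)$ has degree $-2$, so the left term has $h^0=0$ and $h^1=b$. Every section of $\mL|_{R_0}$ is given by a linear form, so it extends over the $R_i$. It extends over $Y$ because $H^1(\mL|_Y(-y))=0$. Hence $H^0(\mL)$ is the $a$-dimensional space of linear forms, and $h^0(\mM)=h^1(\mL)=b$. The first multiplication map is injective by Corollary \ref{config}(1).

We next find a basis of $H^0(\mM)$. For $1\le i\le b$, the sub-curve $X_i=R_0\cup R_i$ has genus $a$, and $\mL|_{X_i}$ has degree $2a-2$ and at least $a$ independent sections. By Riemann-Roch, $\omega_{X_i}\ot\mL^{-1}$ has a non-zero section $t_i$. This line bundle has degree zero on both components of $X_i$, so $t_i$ generates it everywhere. Extension by zero, $\omega_{X_i}\subset\omega_X$, makes $t_i$ a section of $\mM$ with the following properties:
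\begin{enumerate}
\item[(a)] $t_i$ vanishes nowhere on $R_i$, and vanishes identically on $R_j$ for $j\ne0,i$;
\item[(b)] after scaling, $t_i=1/\gamma_i$ on $\mathbb{A}^1\subset R_0$, in a fixed trivialization of $\omega_{R_0}\ot\mL^{-1}$ over $\mathbb{A}^1$.
\end{enumerate}
For (b), note that $\gamma_it_i$ has neither zeros nor poles on $\mathbb{A}^1$ in this trivialization. By (a), the sections $t_1,\dots,t_b$ form a basis of $H^0(\mM)$.

Suppose $\sum s_it_i=0$ with $s_i\in H^0(\mL)$. By (a), the linear form $s_i$ vanishes on $R_i$, so $s_i=0$. Thus the second map is injective.

Finally, suppose $\sum_{i\le j}c_{ij}t_it_j=0$. Restricting to $R_i$ gives $c_{ii}=0$ for all $i$. Restricting to $R_0$ then gives $c_{ij}=0$ for $i<j$, by (b) and Corollary \ref{config}(2). Thus the third map is injective.
\end{proof}

The passage to a general curve is the usual deformation argument (cf.\ \cite[Chapter IV, \S4]{ACGH}).

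\begin{lem}\label{deform}
If a stable curve $X$ of genus $g$ carries an $(a,b)$-good line bundle $\mL$, then so does a general smooth curve of genus $g$.
\end{lem}
\begin{proof}
Let $\mathcal{X}\to B$ be a family of stable curves with fiber $X$ over $0\in B$, such that $B$ is \'etale over the smooth stack $\Mg$. Its relative Picard functor is an algebraic space, smooth over $B$ (\cite[8.3/1 and 8.4/2]{BLR}). Let $(S,s)$ be an \'etale neighborhood of $[\mL]$ in this space which is a scheme and carries a universal line bundle. The tangent space at $s$ to the fiber $S_0$ of $S\to B$ is $H^1(\mO_X)$.

After shrinking $S$, the cohomology of the universal line bundle is computed, compatibly with base change, by a matrix $\phi:\mO_S^{a}\to\mO_S^{b}$ with $\phi(s)=0$. The derivative of $\phi$ at $s$ along $S_0$ is the cup product map
$$H^1(\mO_X)\to\Hom(H^0(\mL),H^1(\mL)).$$
This is Serre dual to the second multiplication map, so it is surjective. Hence the zero scheme $W$ of $\phi$ is smooth over $B$ at $s$. We shrink $W$ so that it is smooth over $B$ everywhere.

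On $W$ we have $h^0=a$ and $h^1=b$ identically. By Grauert's theorem, the sources of the three multiplication maps form vector bundles on $W$, so injectivity of these maps is an open condition. The $(a,b)$-good line bundles therefore form an open neighborhood of $s$ in $W$. Smooth morphisms are open, so its image in $\Mg$ is open and non-empty. It is dense because $\Mg$ is irreducible (\cite{DM}).
\end{proof}

\section{Extensions with Canonical Determinant}
Throughout this section, $\mL$ is an $(a,b)$-good line bundle on a smooth curve $C$ of genus $g$, with $a>b$. Put $k=a+b$ and $n=a-b$, so that $\deg\mL=g-1+n$ and $\deg\mM=g-1-n$.

By Serre duality, $H^1(\mM\ot\mL^{-1})=H^0(\mL^2)^*$. So each linear form $\xi$ on $H^0(\mL^2)$ defines an extension
\begin{equation}\label{ext}
0\to\mM\to\mE_\xi\to\mL\to0,
\end{equation}
and $\det\mE_\xi\cong\omega_C$. Let $\Lambda\subset H^0(\mL^2)^*$ be the annihilator of the image of $\sy^2H^0(\mL)$. Since $\deg\mL^2>2g-2$, Riemann-Roch gives
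\begin{equation}\label{dim}
\dim\Lambda=g-1+2n-\binom{a+1}{2}=(g-ab)+\frac{(a-2)(2b+1-a)}{2}.
\end{equation}

\begin{lem}\label{petri}
For every $\xi\in\Lambda$, the bundle $\mE=\mE_\xi$ has $h^0(\mE)=k$, and $\mu_{\mE}$ is injective.
\end{lem}
\begin{proof}
The coboundary map $H^0(\mL)\to H^1(\mM)=H^0(\mL)^*$ of \eqref{ext} sends $s$ to the form $s'\mapsto\xi(ss')$. It is zero for $\xi\in\Lambda$. Hence
$$0\to H^0(\mM)\to H^0(\mE)\to H^0(\mL)\to0$$
is exact, and $h^0(\mE)=k$.

This sequence induces a filtration of $\sy^2H^0(\mE)$ with successive quotients $\sy^2H^0(\mM)$, $H^0(\mL)\ot H^0(\mM)$ and $\sy^2H^0(\mL)$. Likewise, \eqref{ext} induces a filtration of $\sy^2\mE$ with successive quotients $\mM^2$, $\omega_C$ and $\mL^2$. The map $\mu_{\mE}$ respects the filtrations and induces the three multiplication maps on the quotients. These are injective, so $\mu_{\mE}$ is injective.
\end{proof}

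It remains to see how stability can fail.

\begin{lem}\label{unstable}
Suppose $\xi\in\Lambda$ is non-zero and $\mE_\xi$ is not stable. Then there is an effective divisor $D$ with $1\le\deg D\le n$ such that:
\begin{enumerate}
\item $\xi$ vanishes on $H^0(\mL^2(-D))$;
\item the line bundle $\mN=\mL(-D)$ satisfies $h^0(\mN)+h^1(\mN)\ge k$ and $h^0(\mN)\ge h^1(\mN)>b$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mN\subset\mE_\xi$ be a sub-line bundle of degree at least $g-1$. As $\deg\mM<g-1$, the map $\mN\to\mL$ is non-zero. So $\mN=\mL(-D)$, with $D$ effective of degree at most $n$. We have $D\ne0$ because \eqref{ext} does not split. The pull-back of \eqref{ext} to $\mL(-D)$ does split, so $\xi$ maps to zero in $H^1(\mM\ot\mL^{-1}(D))=H^0(\mL^2(-D))^*$. This is (1).

Since $\mE_\xi/\mN\cong\omega_C\ot\mN^{-1}$, we have $h^0(\mN)+h^1(\mN)\ge h^0(\mE_\xi)=a+b$. By Riemann-Roch, $0\le h^0(\mN)-h^1(\mN)<a-b$. Subtracting gives $h^1(\mN)>b$, and (2) follows.
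\end{proof}

\section{Final Conclusion}
We now choose $a$ and $b$ so that the construction yields a stable bundle.

\begin{proof}[Proof of Theorem \ref{main}]
Let $b$ be the largest integer with $b<k/2$ and $b(k-b)\le g$, and put $a=k-b$. The integer $\lceil k/3\rceil$ satisfies both conditions, by the hypotheses on $k$ and $g$. Hence $b\ge k/3$, which gives $b<a\le2b$; also $a\ge3$.

Let $C$ be a general curve of genus $g$. By Proposition \ref{rankone}, it carries an $(a,b)$-good line bundle $\mL$, and by \eqref{dim} the corresponding space $\Lambda$ is non-zero. By Lemma \ref{petri} and Proposition \ref{tangent}, it suffices to find $\xi\in\Lambda$ with $\mE_\xi$ stable.

\medskip
\noindent\textbf{Case 1:} $g<\lceil k/2\rceil^2$. We claim that every non-zero $\xi\in\Lambda$ will do. If not, take $\mN$ as in Lemma \ref{unstable} and put $h=h^1(\mN)>b$. By Theorem \ref{BN},
$$g\ge h\cdot h^0(\mN)\ge\max\{h(k-h),\,h^2\}.$$
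If $h<k/2$, this contradicts the maximality of $b$. If $h\ge k/2$, it contradicts $g<\lceil k/2\rceil^2$.

\medskip
\noindent\textbf{Case 2:} $g\ge\lceil k/2\rceil^2$. Now the condition $b(k-b)\le g$ is automatic, so $a=\lfloor k/2\rfloor+1$. If $k$ is odd, then $g\ge a^2$. If $k$ is even, then $g\ge(a-1)^2$ and $a\ge5$. Either way $g>\binom{a+1}{2}$, so \eqref{dim} gives $\dim\Lambda\ge2n$, where $n=a-b$.

Fix $j$ with $1\le j\le n$. Since $j\le a$, a general effective divisor $D$ of degree $j$ imposes $j$ conditions on $H^0(\mL)$, and so has $h^1(\mL(-D))=b$. The divisors of degree $j$ satisfying Lemma \ref{unstable}(2) therefore move in a family of dimension at most $j-1$. For each of them, the forms $\xi$ vanishing on $H^0(\mL^2(-D))$ make up a vector space of dimension $j$. Hence the non-zero $\xi\in\Lambda$ for which $\mE_\xi$ is not stable lie in a constructible set of dimension at most $2n-1<\dim\Lambda$. A general $\xi\in\Lambda$ thus gives a stable bundle.
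\end{proof}

Lastly, we compare the numerical ranges.

\begin{proof}[Proof of Theorem \ref{zhang}]
In both cases $k=5$ or $k\ge7$, so by Theorem \ref{main} it suffices to show $g\ge\lceil k/3\rceil\lfloor2k/3\rfloor$. Put $r=k_1-\lceil k/3\rceil$.

If $k=2k_1+1\ge5$, then $r=\lfloor(k_1-1)/3\rfloor$, so $0\le k_1-2\le3r+1$. It follows that $(k_1-2)^2+3<12(r^2+r+1)$. Therefore
$$g\ge k_1^2+k_1-(r^2+r)=(k_1-r)(k_1+1+r)=\lceil k/3\rceil\lfloor2k/3\rfloor.$$

If $k=2k_1\ge8$, then $r=\lfloor k_1/3\rfloor$, so $0\le k_1-4<3r$. It follows that $(k_1-4)^2<12r^2$. Therefore
$$g\ge k_1^2-(r^2-1)-1=(k_1-r)(k_1+r)=\lceil k/3\rceil\lfloor2k/3\rfloor.$$
This completes the proof.
\end{proof}

\begin{thebibliography}{ACGH}
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.
\bibitem[BH]{BH} A. Bajravani and G. H. Hitching, \emph{Brill-Noether loci on moduli spaces of symplectic bundles over curves}, arXiv:2003.07083.
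\bibitem[Bal]{Bal} E. Ballico, \emph{Embeddings of general curves in projective spaces: the range of the quadrics}, arXiv:1109.0476.
\bibitem[BK]{BK} F. Bernhart and P. C. Kainen, \emph{The book thickness of a graph}, J. Combin. Theory Ser. B \textbf{27} (1979), 320--331.
\bibitem[BF]{BF} A. Bertram and B. Feinberg, \emph{On stable rank two bundles with canonical determinant and many sections}, Algebraic geometry (Catania, 1993/Barcelona, 1994), Dekker, 1998, 259--269.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[CAZ]{CAZ} E. Cotterill, A. Alonso Gonzalo and N. Zhang, \emph{The Strong Maximal Rank Conjecture and higher rank Brill-Noether theory}, arXiv:1906.07618.
\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.
\bibitem[Gie]{Gie} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. \textbf{66} (1982), 251--275.
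\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. \textbf{47} (1980), 233--272.
\bibitem[JP]{JP} D. Jensen and S. Payne, \emph{Tropical independence II: The maximal rank conjecture for quadrics}, arXiv:1505.05460.
\bibitem[Kap]{Kap} M. Kapranov, \emph{Veronese curves and Grothendieck-Knudsen moduli space $\overline{M}_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.
\bibitem[LN]{LN} H. Lange and M. S. Narasimhan, \emph{Maximal subbundles of rank two vector bundles on curves}, Math. Ann. \textbf{266} (1983), 55--72.
\bibitem[LNP]{LNP} H. Lange, P. E. Newstead and S. S. Park, \emph{Non-emptiness of Brill-Noether loci in $M(2,K)$}, arXiv:1311.5007.
\bibitem[Lar]{Lar} E. Larson, \emph{The Maximal Rank Conjecture}, arXiv:1711.04906.
\bibitem[LOTZ]{LOTZ} F. Liu, B. Osserman, M. Teixidor i Bigas and N. Zhang, \emph{Limit linear series and ranks of multiplication maps}, arXiv:1701.06592.
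\bibitem[Muk]{Muk} S. Mukai, \emph{Vector bundles and Brill-Noether theory}, Current topics in complex algebraic geometry, MSRI Publ. \textbf{28}, 1995, 145--158.
\bibitem[Ser]{Ser} E. Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. \textbf{75} (1984), 25--57.
\bibitem[Tei1]{T1} M. Teixidor i Bigas, \emph{Rank two vector bundles with canonical determinant}, arXiv:math/0307298.
\bibitem[Tei2]{T2} M. Teixidor i Bigas, \emph{Petri map for rank two bundles with canonical determinant}, arXiv:0712.2367.
\bibitem[Zha]{Zha} N. Zhang, \emph{Towards the Bertram-Feinberg-Mukai Conjecture}, arXiv:1409.0971.
\end{thebibliography}
\end{document}
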